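\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmintro}{Theorem 4.2}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\def\nat{{\mathbb N}}
\def\FF{{\mathbb F}_5}
\def\SS{{\mathcal S}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cl}{cl}

\begin{document}
\title[Pairwise sums without triple sums]{Sparse Ramsey theory for words:\\ pairwise sums without triple sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a set $S$ of positive integers with two properties. Every finite coloring of $S$ admits an infinite sequence whose terms and pairwise sums all lie in one color class. Yet no infinite sequence has all its sums of at most three terms in $S$. So Hindman's theorem for sums of at most two terms holds in a set where the finite sums theorem fails even for a single color. This answers a question of Hindman, Leader and Strauss. We derive the result from a sparse partition theorem for $\omega$-located words over an infinite alphabet, which also allows the terms of the sequence to be replaced by arithmetic progressions of growing length.
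\end{abstract}

\maketitle

\section*{Introduction}

For a sequence $(x_n)_{n\in\nat}$ in $\nat=\{1,2,\ldots\}$, let $FS\big((x_n)\big)$ be the set of all sums $x_{n_1}+\cdots+x_{n_\lambda}$ with $n_1<\cdots<n_\lambda$, and let $FS_{\le m}\big((x_n)\big)$ be the set of those with $\lambda\le m$. By Hindman's theorem \cite{H}, every finite coloring of $\nat$ has a monochromatic set $FS\big((x_n)\big)$. The Ramsey theory of words joins this theorem to those of van der Waerden and Hales-Jewett. It was developed by Carlson \cite{C} and Furstenberg-Katznelson \cite{FuK}, for located words by Bergelson-Blass-Hindman \cite{BBH}, and for $\omega$-located words over an infinite alphabet by Farmaki \cite{F}. All these theorems produce sums, or concatenations, of every length at once.

In the finite theory the different lengths can be separated. Ne\v{s}et\v{r}il and R\"odl \cite{NR} proved that for every $m$ there is a set which contains a monochromatic $FS(x_1,\ldots,x_m)$ under every finite coloring, but contains no $FS(y_1,\ldots,y_{m+1})$. General sparse theorems for finite systems of equations are due to Leader and Russell \cite{LR}. The corresponding infinite problem is discussed by Hindman, Leader and Strauss in \cite{HLS}. Its weakest form is the following question.

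\begin{quote}
Is there a set $S\subseteq\nat$ which contains a monochromatic set $FS_{\le 2}\big((x_n)\big)$ under every finite coloring, but contains no set $FS\big((y_n)\big)$?
\end{quote}

Question 12 of \cite{HLS} is an informal counterpart: it asks for a proof of the theorem on pairwise sums which does not also prove the finite sums theorem. It has prompted much work on the logical strength of Hindman's theorem for bounded sums; see \cite{DJSW}, \cite{CKLZ}, and the recent paper \cite{CD}.

In this paper we answer the displayed question affirmatively, and we show that sums of three terms can already be excluded. We obtain:

(a) An explicit family $\SS$ of finite subsets of $\nat$ such that the $\omega$-located words with domain in $\SS$ satisfy the partition theorem for concatenations of at most two words, although no infinite block sequence has all its unions of at most three terms in $\SS$ (Theorem~\ref{thm:main}).

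(b) A dichotomy for an arbitrary set $C$ of $\omega$-located words (Proposition~\ref{prop:dich}). Either $C$ contains all concatenations of at most two terms of an infinite sequence, or $C$ misses certain whole fibers over a compact group.

(c) Sparse partition theorems for finite unions (Corollary~\ref{cor:unions}) and for the positive integers. The latter includes van der Waerden's theorem and reads as follows.

\begin{thmintro}
There exists a set $S\subseteq\nat$ with the following properties.
\begin{itemize}
\item[(i)] If $S=C_1\cup\cdots\cup C_r$, then there exist $1\le i\le r$ and arithmetic progressions $P_n$ of length $n$, with $\max P_n<\min P_{n+1}$ for $n\in\nat$, such that $P_n\subseteq C_i$ and $P_n+P_m\subseteq C_i$ for all $n<m$.
\item[(ii)] There is no sequence $(y_n)_{n\in\nat}$ in $\nat$ with $FS_{\le3}\big((y_n)\big)\subseteq S$.
\end{itemize}
\end{thmintro}

The family $\SS$ is built from generic polynomials of growing degree over the field with five elements. We require that, for each order, the first non-zero derivative of that order be equal to $1$ or $2$. This is a version of Rado's coloring by the first non-zero digit, and it excludes triple unions directly. The main work is the partition property. We show that a coloring without the desired sequence loses one color on a copy of the construction whose degree is smaller by one.

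Elimination of one color at a time is familiar from proofs of Hindman's theorem such as \cite{To}. The principle that a sum of two large sets is governed by a compact group appears in \cite{BFW}, and it underlies the theorem of Kra-Moreira-Richter-Robertson \cite{KMRR} on infinite sumsets in sets of positive density. We obtain our compact group from the $\tau$-topology of topological dynamics (\cite{EGS}, \cite{A}), and we prove the facts about it that we need.

We do not settle the analogous problem for sums of at most $m$ terms with $m\ge3$, nor the stronger form in which the finite configuration $FS(y_1,y_2,y_3)$ is forbidden. Also, our proof uses idempotent ultrafilters, so the separation is combinatorial and makes no claim about logical strength.

\section{A sparse partition theorem for $\omega$-located words}

In this section we state the main result (Theorem~\ref{thm:main}), define the families on which it rests, and show that they exclude triple unions. The partition property is reduced to Theorem~\ref{thm:D}, whose proof occupies Sections 2 and 3.

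Let $\Sigma=\{\alpha_1,\alpha_2,\ldots\}$ be an infinite alphabet, $\upsilon\notin\Sigma$ a variable and $\vec k=(k_n)_{n\in\nat}$ a non-decreasing sequence in $\nat$. Following \cite{F}, an \textit{$\omega$-located word} is a function $s$, defined on a non-empty finite set $\dom s\subseteq\nat$, with $s(n)\in\{\alpha_1,\ldots,\alpha_{k_n}\}$ for $n\in\dom s$. We write $W=L(\Sigma,\vec k)$ for the set of these words. A \textit{variable word} is defined in the same way, except that the value $\upsilon$ is allowed and must occur. For a variable word $w$ and $j\in\nat$, the word $T_j(w)\in W$ is obtained by replacing $\upsilon$ at each position $n$ by $\alpha_{\min\{j,k_n\}}$.

For finite sets $E,F\subseteq\nat$ we write $E<F$ if every element of $E$ is smaller than every element of $F$, and we set $[m]=\{1,\ldots,m\}$, $[0]=\emptyset$. For words, $s<t$ means $\dom s<\dom t$, and then $s\star t$ is their concatenation. A sequence $\vec w=(w_n)_{n\in\nat}$ of variable words is \textit{orderly} if $w_n<w_{n+1}$ for every $n$.

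\begin{defn}
A set $C\subseteq W$ is \textit{rich} if there is an orderly sequence $\vec w$ such that
\[
T_j(w_n)\in C\quad\text{and}\quad T_j(w_n)\star T_l(w_m)\in C
\]
for all $n<m$, $1\le j\le k_n$ and $1\le l\le k_m$.

A family $\SS$ of non-empty finite subsets of $\nat$ is \textit{triple-free} if there is no infinite sequence $E_1<E_2<\cdots$ all of whose unions of one, two or three terms belong to $\SS$. We set $W(\SS)=\{s\in W:\dom s\in\SS\}$.
\end{defn}

\begin{thm}[\textsf{Sparse partition theorem for $\omega$-located words}]\label{thm:main}
There exists a triple-free family $\SS$ with the following property. For every non-decreasing sequence $\vec k$ and every $r\in\nat$, if $W(\SS)=C_1\cup\cdots\cup C_r$, then some $C_i$ is rich.
\end{thm}

\begin{remark}\label{rem:transfer}
Let $\vec w$ be orderly. For a constant or variable word $t$, let $\phi_{\vec w}(t)$ be the concatenation, over $n\in\dom t$, of $T_j(w_n)$ if $t(n)=\alpha_j$ and of $w_n$ if $t(n)=\upsilon$. The map $\phi_{\vec w}$ preserves $<$ and $\star$. If $t$ is a variable word and $j\le k_{\min\dom t}$, then $\phi_{\vec w}(T_j(t))=T_j(\phi_{\vec w}(t))$. The $n$-th term of an orderly sequence starts at a position $\ge n$. Hence a set $C\subseteq W$ is rich whenever $\phi_{\vec w}^{-1}(C)$ is rich.
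\end{remark}

\subsection*{The families $\SS_D$}

Let $\FF$ be the field with five elements. Fix a function $a$ from the non-empty finite subsets of $\nat$ to $\FF$ with the following property.
\begin{itemize}
\item[$(*)$] For every $m\in\nat$ and every $\FF$-valued function $z$ on the subsets of $[m]$, there are infinitely many $n>m$ such that $a(\sigma\cup\{n\})=z(\sigma)$ for all $\sigma\subseteq[m]$.
\end{itemize}
To construct $a$, assign to the countably many pairs $(m,z)$ pairwise disjoint infinite sets of integers $n>m$. Define $a(\sigma\cup\{n\})$ as required for these $n$, and let $a$ vanish elsewhere.

For $D\in\nat$ put $a_D(\sigma)=a(\sigma)$ if $|\sigma|\le D$, and $a_D(\sigma)=0$ otherwise. For finite sets $\sigma<E$, with $E\ne\emptyset$ and $\sigma$ possibly empty, we define
\[
\mu^D_\sigma(E)=\sum_{\emptyset\ne\eta\subseteq E}a_D(\sigma\cup\eta).
\]
Thus $\mu^D_\sigma=0$ if $|\sigma|\ge D$. Sorting the subsets of $E\cup F$ by their intersection with $E$ gives
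\begin{equation}\label{eq:cocycle}
\mu^D_\sigma(E\cup F)=\mu^D_\sigma(E)+\sum_{\eta\subseteq E}\mu^D_{\sigma\cup\eta}(F)\qquad\text{for }\sigma<E<F.
\end{equation}
In particular, $\mu^D_\sigma(E\cup F)=\mu^D_\sigma(E)+\mu^D_\sigma(F)$ if $|\sigma|=D-1$.

We order the finite subsets $\sigma$ of $\nat$ by the value of $\sum_{n\in\sigma}2^n$. The subsets of $[m]$ form an initial segment of this order, and the order is preserved by strictly increasing maps of $\nat$. For $0\le d<D$, let $f^D_d(E)$ be the first non-zero entry of the finite list
\[
\big(\mu^D_\sigma(E):\ |\sigma|=d,\ \sigma<E\big),
\]
and let $f^D_d(E)=0$ if there is no such entry.

\begin{defn}
For $D\in\nat$, let $\SS_D$ be the family of all non-empty finite sets $E\subseteq\nat$ such that $f^D_d(E)\in\{1,2\}$ for every $0\le d<D$.
\end{defn}

\begin{prop}\label{prop:free}
Every family $\SS_D$ is triple-free.
\end{prop}

\begin{proof}
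Suppose that all unions of at most three terms of $E_1<E_2<\cdots$ belong to $\SS_D$. Passing to a subsequence, we may assume that for every finite $\sigma$ the sequence $\mu^D_\sigma(E_n)$ is eventually equal to some $z(\sigma)$. Passing to a further subsequence, we may assume that
\[
\mu^D_\sigma(E_{n+1})=z(\sigma)\quad\text{for all } n\in\nat \text{ and }\sigma\subseteq[\max E_n].
\]
Since $\mu_\emptyset^D(E_n)=f^D_0(E_n)\ne0$, we have $z(\emptyset)\ne0$. Let $d<D$ be the largest size of a set on which $z$ is non-zero, and let $\sigma_0$ be the first such set of size $d$. After discarding finitely many terms we have $\sigma_0\subseteq[\max E_1]$.

Let $\sigma\subseteq[\max E_1]$ with $|\sigma|=d$. As $z$ vanishes on sets of size greater than $d$, equation \eqref{eq:cocycle} gives, by induction on $j$,
\[
\mu^D_\sigma(E_2\cup\cdots\cup E_{j+1})=j\,z(\sigma).
\]
Hence $f^D_d(E_2\cup\cdots\cup E_{j+1})=j\,z(\sigma_0)$ for $j=1,2,3$. These three values are distinct, so they cannot all lie in $\{1,2\}$.
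\end{proof}

\begin{thm}\label{thm:D}
Let $D\in\nat$ and let $\vec k$ be non-decreasing. If $W(\SS_D)$ is covered by $D$ subsets of $W$, then one of them is rich.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:D}]
The maps $\kappa_D(n)=2^D(2n-1)$, for $D\in\nat$, are strictly increasing and have pairwise disjoint ranges. Set
\[
\SS=\bigcup_{D\in\nat}\{\kappa_D(E):E\in\SS_D\}.
\]
If $E$, $F$ and $E\cup F$ belong to $\SS$, then all three lie in the range of the same $\kappa_D$. So $\SS$ is triple-free by Proposition~\ref{prop:free}.

Let $W(\SS)=C_1\cup\cdots\cup C_r$, and let $w_n$ be the variable word with domain $\{\kappa_r(n)\}$. Then $\phi_{\vec w}$ maps $W(\SS_r)$ into $W(\SS)$. By Theorem~\ref{thm:D} some $\phi_{\vec w}^{-1}(C_i)$ is rich, and by Remark~\ref{rem:transfer} so is $C_i$.
\end{proof}

\begin{remark}
The degree has to grow with the number of colors. Indeed, color $E\in\SS_D$ by $(f^D_d(E))_{d<D}\in\{1,2\}^D$. The proof of Proposition~\ref{prop:free}, with $j=1,2$, shows that no infinite block sequence has all its terms and pairwise unions of one color.
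\end{remark}

\section{A dichotomy for concatenations of two words}

The goal of this section is Proposition~\ref{prop:dich}, which describes the obstruction carried by any set that is not rich. The families $\SS_D$ play no role here.

\subsection*{Ultrafilters on words}

Let $\Theta$ be the compact Hausdorff space of all ultrafilters on $W$ which contain the set $\{s:\min\dom s>m\}$ for every $m$. Its basic clopen sets are $A^*=\{p\in\Theta:A\in p\}$, for $A\subseteq W$. For $s\in W$ and $A\subseteq W$, put $s^{-1}A=\{t\in W:s<t,\ s\star t\in A\}$. The rule
\[
A\in pq\iff\{s:s^{-1}A\in q\}\in p
\]
makes $\Theta$ a semigroup in which every map $p\mapsto pq$ is continuous (\cite{BBH}; this is the semigroup $\theta L(\Sigma,\vec k)$ of \cite{F}).

We use the following standard facts about such semigroups (\cite[Chapters 1 and 2]{HS}). Every non-empty closed subsemigroup contains an idempotent. Minimal left ideals exist and are closed. If $u$ is an idempotent in a minimal left ideal $M$, then $u$ is a minimal idempotent, $pu=p$ for all $p\in M$, and $uM$ is a group with identity $u$.

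Fix a minimal left ideal $M$. By Zorn's lemma, choose $X$ minimal among the non-empty closed subsets of $M$ which satisfy $XM\subseteq X$. Then $X$ is a closed subsemigroup. Fix an idempotent $u\in X$, and let
\[
G=uM\subseteq X.
\]
For $p\in X$, the closure of $pG=pM$ is contained in $X$ and is invariant under right multiplication by $M$. So, by minimality,
\begin{equation}\label{eq:dense}
pG\text{ is dense in }X\text{ for every }p\in X.
\end{equation}

Variable words will be supplied by Corollary 1.3 of \cite{F}. It implies that for every member $A$ of a minimal idempotent of $\Theta$ there is an orderly sequence $\vec w$ with $T_j(w_n)\in A$ for all $n$ and $1\le j\le k_n$.

\begin{lem}\label{lem:line}
If $A\in q\in M$ and $n\in\nat$, then there is a variable word $w$ with $T_j(w)\in A$ for all $1\le j\le k_n$.
\end{lem}

\begin{proof}
Since $q=qu$, there is $s\in W$ with $s^{-1}A\in u$. The result just quoted gives a variable word $w'$ with $T_j(w')\in s^{-1}A$ for $1\le j\le k_n$. Take $w=s\star w'$.
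\end{proof}

\subsection*{The circle operation}

For $p\in\Theta$ and $V\subseteq\Theta$, let $p\circ V$ be the closed subset of $\Theta$ determined by
\begin{equation}\label{eq:circ}
p\circ V\subseteq A^*\iff\{s:V\subseteq(s^{-1}A)^*\}\in p\qquad(A\subseteq W).
\end{equation}
This is well defined. For $V\neq\emptyset$, the sets $A$ which satisfy the right side form a filter containing every set $\{s:\min\dom s>m\}$, and $p\circ V$ is the set of ultrafilters extending it. For $V=\emptyset$ we get $p\circ V=\emptyset$.

\begin{lem}\label{lem:circ}
Let $p,q\in\Theta$ and $V,V'\subseteq\Theta$.
\begin{itemize}
\item[(i)] $pV\subseteq p\circ V$ and $p\circ(V\cup V')=(p\circ V)\cup(p\circ V')$. The set $p\circ V$ does not change if $V$ is replaced by its closure.
\item[(ii)] $p\circ(q\circ V)=(pq)\circ V$ and $(p\circ V)q=p\circ(Vq)$.
\item[(iii)] If $g\in G$ and $V\subseteq G$, then $g\circ V=u\circ(gV)$.
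\item[(iv)] For $A\subseteq W$, the set $\{p\in\Theta:p\circ V\subseteq A^*\}$ is clopen.
\end{itemize}
\end{lem}

\begin{proof}
A closed set is the intersection of the sets $A^*$ which contain it. So (i) and (iv) follow at once from \eqref{eq:circ}. The first identity in (ii) follows from \eqref{eq:circ} and the equality $t^{-1}(s^{-1}A)=(s\star t)^{-1}A$ for $s<t$. For the second, put $A_q=\{s:s^{-1}A\in q\}$. For every $Y\subseteq\Theta$ we have $Yq\subseteq A^*$ if and only if $Y\subseteq(A_q)^*$, and moreover $(s^{-1}A)_q=s^{-1}(A_q)$. Hence the closed sets $(p\circ V)q$ and $p\circ(Vq)$ lie in the same sets $A^*$. Finally, (i) and (ii) give
\[
u\circ(gV)\subseteq u\circ(g\circ V)=g\circ V\subseteq g\circ\big(g^{-1}\circ(gV)\big)=u\circ(gV).\qedhere
\]
\end{proof}

\subsection*{The compact quotient}

For $V\subseteq G$ put $\cl V=G\cap(u\circ V)$. By Lemma~\ref{lem:circ}(i),(ii), this is the closure operator of a topology $\tau$ on $G$. Topological terms without the prefix $\tau$ will refer to the topology of $\Theta$. For $g\in G$, Lemma~\ref{lem:circ} gives $g\cl V\subseteq\cl(gV)$ and $(\cl V)g\subseteq\cl(Vg)$. So all left and right translations of $G$ are $\tau$-homeomorphisms. We set
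\[
H=\bigcap\{\cl N: N\text{ is $\tau$-open and }u\in N\}.
\]
The next lemma is classical for flows (\cite{EGS}, \cite{A}).

\begin{lem}\label{lem:group}
The set $H$ is a normal subgroup of $G$, and the following hold.
\begin{itemize}
\item[(i)] $NH\subseteq\cl N$ for every $\tau$-open set $N$.
\item[(ii)] $K=G/H$, with the quotient of the topology $\tau$, is a compact Hausdorff topological group.
\item[(iii)] Let $\rho:G\to K$ be the quotient map. If a net $(g_\iota)$ in $G$ converges to $p\in X$, then $\rho(g_\iota)\to\rho(up)$. In particular, $\rho$ is continuous.
\end{itemize}
\end{lem}

\begin{proof}
If $N$ is $\tau$-open and $g\in N$, then $H\subseteq\cl(g^{-1}N)=g^{-1}\cl N$. This proves (i). It follows that $(\cl N)h\subseteq\cl(Nh)\subseteq\cl N$ for $h\in H$, and so $HH\subseteq H$. An element $h$ lies in $H$ exactly when $h$ and $u$ have no disjoint $\tau$-neighborhoods. Translating by $h^{-1}$ shows that $H^{-1}=H$. Conjugations are $\tau$-homeomorphisms which fix $u$, so $H$ is a normal subgroup.

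Let $g_\iota\to p$ as in (iii). We claim that $(g_\iota)$ is $\tau$-convergent to $up$. Otherwise $p$ lies in the closure of a $\tau$-closed set $V$ with $up\notin V$. But then $up\in G\cap(u\circ V)=V$ by Lemma~\ref{lem:circ}(i), a contradiction. The claim gives (iii). Since $X$ is compact, it also shows that $\tau$ is compact.

If $g\notin H$, choose disjoint $\tau$-open sets $N\ni u$ and $N'\ni g$. By (i), $NH$ misses $N'$, so the $\tau$-open sets $NH$ and $N'H$ are disjoint. Thus $K$ is a compact Hausdorff group whose multiplication is separately continuous. By Ellis's theorem \cite{E}, every such group is a topological group.
\end{proof}

\begin{lem}\label{lem:fiber}
Let $B\subseteq W$ and suppose that $V=B^*\cap G$ is non-empty. Then there exists $g\in V$ with $g^2\circ H\subseteq g\circ V$.
\end{lem}

\begin{proof}
By \eqref{eq:dense}, the relatively open sets $\{p\in X:pg\in B^*\}$, for $g\in G$, cover $X$. By compactness there are $g_1,\ldots,g_l\in G$ with $G=Vg_1^{-1}\cup\cdots\cup Vg_l^{-1}$. A finite union of nowhere dense sets is nowhere dense, so the $\tau$-interior $N$ of $\cl V$ is non-empty. Choose $g\in N\cap V$. By Lemma~\ref{lem:group}(i),
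\[
gH\subseteq\cl N\subseteq\cl V\subseteq u\circ V.
\]
Hence $g\circ H=u\circ(gH)\subseteq u\circ V$, and so $g^2\circ H\subseteq g\circ(u\circ V)=g\circ V$.
\end{proof}

For $B\subseteq W$ we write $B\star B=\{s\star t:s,t\in B,\ s<t\}$.

\begin{prop}[\textsf{Dichotomy for concatenations of two words}]\label{prop:dich}
Let $B\subseteq C\subseteq W$ with $B^*\cap G\ne\emptyset$. Then either $C$ is rich, or there exists $g\in B^*\cap G$ such that
\[
g^2\circ H\subseteq\big((B\star B)\setminus C\big)^*.
\]
\end{prop}

\begin{proof}
Assume that there is no such $g$. We construct variable words $w_n$ and sets $B=B_1\supseteq B_2\supseteq\cdots$ such that every $V_n=B_n^*\cap G$ is non-empty.

Given $B_n$, use Lemma~\ref{lem:fiber} to choose $g\in V_n$ with $g^2\circ H\subseteq g\circ V_n$. Since $B\in g$ and $V_n\subseteq B^*$, we have $g\circ V_n\subseteq(B\star B)^*$ by \eqref{eq:circ}. So our assumption shows that $g\circ V_n$ is not contained in $(W\setminus C)^*$. By \eqref{eq:circ} again,
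\[
\{s: s^{-1}C\in b\text{ for some }b\in V_n\}\in g.
\]
Also $\{s:s^{-1}B_n\in u\}\in g$, because $B_n\in g=gu$. Choose $s$ in both of these sets, and $b\in V_n$ with $s^{-1}C\in b$. Since $b=ub$, we have
\[
A=\{t\in s^{-1}B_n:\ (s\star t)^{-1}C\in b\}\in u.
\]
Lemma~\ref{lem:line} gives a variable word $w$ with $T_j(w)\in A$ for $1\le j\le k_n$. Set
\[
w_n=s\star w,\qquad B_{n+1}=B_n\cap\bigcap_{j=1}^{k_n}T_j(w_n)^{-1}C.
\]
Then $T_j(w_n)\in B_n\subseteq C$ for $1\le j\le k_n$, and $b\in V_{n+1}$. This completes the construction.

For $n<m$, $j\le k_n$ and $l\le k_m$ we have $T_l(w_m)\in B_m\subseteq T_j(w_n)^{-1}C$. Thus $w_n<w_m$ and $T_j(w_n)\star T_l(w_m)\in C$. Hence $C$ is rich.
\end{proof}

We shall pass to a limit in the second alternative, in order to reach a fiber over the identity of $K$. Such fibers have the following recurrence property.

\begin{lem}\label{lem:rec}
Let $p\in X$ with $up\in H$, and let $p\circ H\subseteq A^*$. Then the set
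\[
A^\sharp=\{s\in A:\ p\circ H\subseteq(s^{-1}A)^*\}
\]
belongs to $ph$ for every $h\in H$.
\end{lem}

\begin{proof}
We have $A\in ph$, since $ph\in p\circ H$. Put $h'=h(up)\in H$. Then $php=ph'$, and $h'\circ H=u\circ(h'H)=u\circ H$. Therefore
\[
(ph)\circ(p\circ H)=p\circ(h'\circ H)=p\circ(u\circ H)=p\circ H\subseteq A^*.
\]
The conclusion follows from \eqref{eq:circ}.
\end{proof}

\section{Elimination of a color}

In this section we prove Theorem~\ref{thm:D}. We first show that the subgroup $H$ leaves all derivatives below the top order unconstrained (Lemma~\ref{lem:free}). Using this, we find a fiber over the identity of $K$ which misses a color (Proposition~\ref{prop:miss}), and then a copy of $W(\SS_{D-1})$ which misses that color (Proposition~\ref{prop:copy}).

\subsection*{Notation}

Fix $D\ge2$. For $s\in W$ we write $\mu_\sigma(s)=\mu^D_\sigma(\dom s)$, and we set
\[
Q=\{s\in W: f^D_{D-1}(\dom s)=2\}.
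\]
Let $Z$ be the space of all $\FF$-valued functions on the finite subsets of $\nat$ which vanish on sets of size at least $D$, with the product topology. The \textit{top part} $\widehat z$ of $z\in Z$ is its restriction to the sets of size $D-1$. For $q\in\Theta$ and $z\in Z$, define $q\cdot z\in Z$ by the limit along $q$
\[
(q\cdot z)(\sigma)=\lim_{s\to q}\Big(\mu_\sigma(s)+\sum_{\eta\subseteq\dom s}z(\sigma\cup\eta)\Big).
\]
Put $\pi(q)=q\cdot0$, so that $\pi(q)(\sigma)=\lim_{s\to q}\mu_\sigma(s)$. The map $\pi:\Theta\to Z$ is continuous.

\begin{lem}\label{lem:action}
Let $p,q\in\Theta$ and $z\in Z$.
\begin{itemize}
\item[(i)] $(pq)\cdot z=p\cdot(q\cdot z)$ and $\widehat{q\cdot z}=\widehat{\pi(q)}+\widehat z$.
\item[(ii)] $u\cdot z=z$. Hence the group $G$ acts on $Z$, and the element $uqu\in G$ acts in the same way as $q$.
\item[(iii)] There is $q_z\in\Theta$ which contains the set of one-letter words and satisfies $\pi(q_z)=z$.
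\end{itemize}
\end{lem}

\begin{proof}
(i) By \eqref{eq:cocycle}, the value $((pq)\cdot z)(\sigma)$ equals
\[
\lim_{s\to p}\bigg(\mu_\sigma(s)+\sum_{\eta\subseteq\dom s}\ \lim_{t\to q}\Big(\mu_{\sigma\cup\eta}(t)+\sum_{\eta'\subseteq\dom t}z(\sigma\cup\eta\cup\eta')\Big)\bigg),
\]
which is $(p\cdot(q\cdot z))(\sigma)$. If $|\sigma|=D-1$, then only $\eta=\emptyset$ contributes to the sum defining $(q\cdot z)(\sigma)$. This gives the second identity.

(ii) Let $z\ne z'$, and let $\sigma$ have the largest size among the sets on which they differ. Then $(u\cdot z-u\cdot z')(\sigma)=(z-z')(\sigma)\ne0$. So $u$ acts injectively, and $u\cdot(u\cdot z)=u\cdot z$ gives $u\cdot z=z$.

(iii) By $(*)$, for every $m$ there is $n_m>m$ with $\mu^D_\sigma(\{n_m\})=z(\sigma)$ for all $\sigma\subseteq[m]$. Let $s_m$ be the word with the single letter $\alpha_1$ at position $n_m$. Take for $q_z$ any ultrafilter which contains all tails of the sequence $(s_m)$.
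\end{proof}

We write $g_z=uq_zu$. Thus $g_z\in G$ and $\pi(g_z)=z$.

\begin{lem}\label{lem:free}
If $z\in Z$ and $\widehat z=0$, then $z=\pi(h)$ for some $h\in H$.
\end{lem}

\begin{proof}
For $m\in\nat$ put
\[
z_m(\sigma\cup\{n\})=z(\sigma)\quad\text{for }\sigma\subseteq[m]\text{ and }n>m,
\]
and let $z_m$ vanish on all other sets. Then $z_m\in Z$, because $\widehat z=0$. Since $z_m$ vanishes on the subsets of $[m]$, we have $\pi(g_{z_m})=z_m\to0$.

On the other hand, $\pi(g_0g_{z_m})=q_0\cdot z_m$. The ultrafilter $q_0$ contains the set of one-letter words, and $\pi(q_0)=0$. So $(q_0\cdot z_m)(\sigma)=z(\sigma)$ for all $\sigma\subseteq[m]$, and hence $\pi(g_0g_{z_m})\to z$.

Pass to a subnet along which $g_{z_m}\to b$ and $g_0g_{z_m}\to c$, with $b,c\in X$. Then $\pi(b)=0$ and $\pi(c)=z$. By Lemma~\ref{lem:group},
\[
\rho(uc)=\lim\rho(g_0)\rho(g_{z_m})=\rho(g_0ub).
\]
So $h=(uc)(g_0ub)^{-1}$ belongs to $H$. The element $g_0ub$ fixes $0\in Z$, and therefore $\pi(h)=(uc)\cdot0=z$.
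\end{proof}

\begin{prop}\label{prop:miss}
Suppose that $W(\SS_D)$ is covered by sets $C_1,\ldots,C_r$, none of which is rich. Then there exist $1\le i\le r$ and $p\in X$ such that
\[
up\in H\quad\text{and}\quad p\circ H\subseteq(Q\setminus C_i)^*.
\]
\end{prop}

\begin{proof}
Let $O$ be an open neighborhood of the identity of $K$.

\medskip
\noindent{\bf Claim.} There exist $g_O\in G$ and $1\le i\le r$ with $\rho(g_O)\in O$ and $g_O^2\circ H\subseteq(Q\setminus C_i)^*$.

\medskip
List the sets of size $D-1$ in increasing order as $\sigma_1,\sigma_2,\ldots$. There are infinitely many of them, since $D\ge2$. Let $\delta_n\in Z$ be equal to $1$ at $\sigma_n$ and to $0$ elsewhere. The sequence $(\rho(g_{\delta_n}))$ has a cluster point in the compact group $K$. So there are $n<n'$ such that $g'=g_{\delta_n}g_{\delta_{n'}}^{-1}$ satisfies $\rho(g')\in O$.

Let $z\in Z$ agree with $\delta_n-\delta_{n'}$ on the sets of size $D-1$ and be equal to $1$ on all smaller sets. By Lemma~\ref{lem:action}(i), the top part of $(g')^{-1}\cdot z$ is zero. Lemma~\ref{lem:free} gives $h\in H$ with $\pi(h)=(g')^{-1}\cdot z$. Then $g''=g'h$ satisfies
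\[
\pi(g'')=z\quad\text{and}\quad\rho(g'')\in O.
\]
Put $m=\max\sigma_n$, so that $m\ge D-1$. The set
\[
R=\{s\in W:\ \min\dom s>m\text{ and }\mu_\sigma(s)=z(\sigma)\text{ for all }\sigma\subseteq[m]\}
\]
belongs to $g''$. Every $s\in R$ has $f^D_d(\dom s)=1$ for all $d<D$, so $R\subseteq W(\SS_D)$. For $d=D-1$, the first non-zero entry occurs at $\sigma_n$ for every $s\in R$, and the entries add under concatenation. So $R\star R\subseteq Q$.

As $W(\SS_D)\in g''$, some $C_i$ belongs to $g''$. By the continuity of $\rho$, there is $B\in g''$ with $B\subseteq R\cap C_i$ and $\rho(B^*\cap G)\subseteq O$. Proposition~\ref{prop:dich}, applied to $B\subseteq C_i$, now proves the claim.

\medskip
Direct the neighborhoods $O$ by reverse inclusion. Pass to a subnet along which the index $i$ is constant and $g_O^2$ converges to some $p\in X$. Then $p\circ H\subseteq(Q\setminus C_i)^*$ by Lemma~\ref{lem:circ}(iv). By Lemma~\ref{lem:group}, $\rho(up)=\lim\rho(g_O)^2$ is the identity of $K$. That is, $up\in H$.
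\end{proof}

\begin{prop}\label{prop:copy}
Let $p\in X$ with $up\in H$, and let $A\subseteq Q$ satisfy $p\circ H\subseteq A^*$. Then there is an orderly sequence $\vec w$ such that
\[
\phi_{\vec w}\big(W(\SS_{D-1})\big)\subseteq A\cap W(\SS_D).
\]
\end{prop}

\begin{proof}
We construct variable words $w_n$ and sets $A=A_1\supseteq A_2\supseteq\cdots$ with $p\circ H\subseteq A_n^*$. We write
\[
E_n=\dom w_n,\qquad e(n)=\min E_n,\qquad m_1=0,\qquad m_{n+1}=\max E_n.
\]
Suppose that $w_1,\ldots,w_{n-1}$ and $A_n$ have been chosen. Define $z_n\in Z$ by
\[
z_n\big(e(\sigma')\big)=a_{D-1}(\sigma'\cup\{n\})\quad\text{for }\sigma'\subseteq[n-1],
\]
and $z_n=0$ on all other sets. Here $e(\sigma')$ is the image of $\sigma'$ under $e$. Since $a_{D-1}$ vanishes on sets of size at least $D$, the top part of $z_n$ is zero. By Lemma~\ref{lem:free} there is $h_0\in H$ with $\pi(h_0)=z_n$. Put $h=(up)^{-1}h_0\in H$. Then $\pi(ph)=\pi(uph)=z_n$. Together with Lemma~\ref{lem:rec}, this shows that the set
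\[
A_n'=\{s\in A_n^\sharp:\ \min\dom s>m_n\text{ and }\mu_\sigma(s)=z_n(\sigma)\text{ for all }\sigma\subseteq[m_n]\}
\]
belongs to $ph\in M$. By Lemma~\ref{lem:line}, choose $w_n$ with $T_j(w_n)\in A'_n$ for $1\le j\le k_n$, and set
\[
A_{n+1}=A_n\cap\bigcap_{j=1}^{k_n}T_j(w_n)^{-1}A_n.
\]
By the definition of $A_n^\sharp$ we have $p\circ H\subseteq A_{n+1}^*$, so the construction continues.

The sequence $\vec w$ is orderly. Induction on the length of $t\in W$, removing its first letter, shows that $\phi_{\vec w}(t)\in A_{\min\dom t}\subseteq A$. It remains to check the domains. For a non-empty finite set $F\subseteq\nat$, put $E_F=\bigcup_{n\in F}E_n$.

\medskip
\noindent{\bf Claim.} Let $n=\min F$ and $\sigma\subseteq[m_n]$. If $\sigma=e(\sigma')$ for some $\sigma'\subseteq[n-1]$, then $\mu^D_\sigma(E_F)=\mu^{D-1}_{\sigma'}(F)$. Otherwise $\mu^D_\sigma(E_F)=0$.

\medskip
We argue by induction on $|F|$. For $F=\{n\}$ the claim holds by the choice of $w_n$. Otherwise let $F'=F\setminus\{n\}$. By \eqref{eq:cocycle},
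\[
\mu^D_\sigma(E_F)=\mu^D_\sigma(E_n)+\sum_{\eta\subseteq E_n}\mu^D_{\sigma\cup\eta}(E_{F'}).
\]
The induction hypothesis applies to each term. The set $\sigma\cup\eta$ lies in the range of $e$ exactly when $\sigma$ does and $\eta\subseteq\{e(n)\}$. So all terms vanish unless $\sigma=e(\sigma')$. In that case their sum is
\[
\mu^{D-1}_{\sigma'}(\{n\})+\mu^{D-1}_{\sigma'}(F')+\mu^{D-1}_{\sigma'\cup\{n\}}(F')=\mu^{D-1}_{\sigma'}(F),
\]
again by \eqref{eq:cocycle}. This proves the claim.

\medskip
Now let $t\in W(\SS_{D-1})$, $F=\dom t$ and $n=\min F$, so that $\dom\phi_{\vec w}(t)=E_F$. Let $d\le D-2$. The list which defines $f^D_d(E_F)$ begins with the entries indexed by subsets of $[m_n]$. By the claim, the non-zero entries among these are the non-zero entries of the list which defines $f^{D-1}_d(F)$, in the same order. Since $F\in\SS_{D-1}$, such an entry exists, and
\[
f^D_d(E_F)=f^{D-1}_d(F)\in\{1,2\}.
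\]
Finally $f^D_{D-1}(E_F)=2$, because $\phi_{\vec w}(t)\in A\subseteq Q$. Hence $E_F\in\SS_D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
We use induction on $D$. For $D=1$, choose by $(*)$ integers $l_1<l_2<\cdots$ with $a(\{l_n\})=1$, and let $w_n$ be the variable word with domain $\{l_n\}$. Then $f^1_0(\{l_n\})=1$ and $f^1_0(\{l_n,l_m\})=2$ for $n<m$. So $W(\SS_1)$ is rich.

Let $D\ge2$, and suppose that $W(\SS_D)$ is covered by sets $C_1,\ldots,C_D$, none of which is rich. Take $i$ and $p$ from Proposition~\ref{prop:miss}, and apply Proposition~\ref{prop:copy} to $A=Q\setminus C_i$. We obtain an orderly sequence $\vec w$ with
\[
\phi_{\vec w}\big(W(\SS_{D-1})\big)\subseteq W(\SS_D)\setminus C_i.
\]
So $W(\SS_{D-1})$ is covered by the $D-1$ sets $\phi_{\vec w}^{-1}(C_l)$ with $l\ne i$. One of these is rich by the induction hypothesis. By Remark~\ref{rem:transfer} the corresponding $C_l$ is rich, a contradiction.
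\end{proof}

\section{Sparse partition theorems for unions and for sums}

We now translate Theorem~\ref{thm:main} to finite sets and to the positive integers. Throughout, $\SS$ is the family given by that theorem. If $k_n=1$ for every $n$, then a word is determined by its domain, and we obtain the following.

\begin{cor}\label{cor:unions}
For every finite coloring of $\SS$ there are sets $E_1<E_2<\cdots$ such that all $E_n$ and all $E_n\cup E_m$ belong to $\SS$ and have the same color. No sequence $F_1<F_2<\cdots$ has all its unions of at most three terms in $\SS$.
\end{cor}

\begin{thm}[\textsf{Sparse partition theorem for pairwise sums}]\label{thm:int}
There exists a set $S\subseteq\nat$ with the following properties.
\begin{itemize}
\item[(i)] If $S=C_1\cup\cdots\cup C_r$, then there exist $1\le i\le r$ and arithmetic progressions $P_n$ of length $n$, with $\max P_n<\min P_{n+1}$ for $n\in\nat$, such that $P_n\subseteq C_i$ and $P_n+P_m\subseteq C_i$ for all $n<m$.
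\item[(ii)] There is no sequence $(y_n)_{n\in\nat}$ in $\nat$ with $FS_{\le3}\big((y_n)\big)\subseteq S$.
\end{itemize}
\end{thm}

\begin{proof}
Take $k_n=n$. Put $b_1=1$ and $b_{n+1}=(6n+3)b_n$. Every positive integer has a unique expansion $\sum_n c_nb_n$ with digits $0\le c_n\le6n+2$. For $s\in W$ with $s(n)=\alpha_{j_n}$ for $n\in\dom s$, define
\[
\nu(s)=\sum_{n\in\dom s}(3j_n+1)\,b_n,
\]
and let $S=\nu\big(W(\SS)\big)$. If $s<t$, then $\nu(s)<\nu(t)$ and $\nu(s\star t)=\nu(s)+\nu(t)$.

(i) By Theorem~\ref{thm:main}, some $\nu^{-1}(C_i)$ is rich. Let $\vec w$ witness this, and set
\[
P_n=\{\nu(T_j(w_n)):1\le j\le n\}.
\]
Since $\min\dom w_n\ge n$, the word $T_j(w_n)$ has the letter $\alpha_j$ at every variable position of $w_n$ when $j\le n$. So $P_n$ is an arithmetic progression of length $n$, with difference $3\sum_{w_n(l)=\upsilon}b_l>0$. These progressions have the required properties.

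(ii) The $n$-th digit of an element of $S$ is at most $3n+1$, and it is either zero or congruent to $1$ modulo $3$. So no carry occurs when two elements of $S$ are added. If both have a non-zero digit at the same position, then their sum has a digit congruent to $2$ modulo $3$, and so it is not in $S$.

Suppose that $FS_{\le3}\big((y_n)\big)\subseteq S$, and let $F_n$ be the set of positions of the non-zero digits of $y_n$. By the previous paragraph, the non-empty finite sets $F_n$ are pairwise disjoint. Hence all their unions of at most three terms belong to $\SS$, and some subsequence satisfies $F_{n_1}<F_{n_2}<\cdots$. This is impossible, since $\SS$ is triple-free.
\end{proof}

Every member of an idempotent of $(\beta\nat,+)$ contains a set $FS\big((x_n)\big)$ (\cite[Chapter 5]{HS}). The same is therefore true of every ultrafilter in the closure of the idempotents. Our last result shows that pairwise sums are also carried by ultrafilters outside this closure.

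\begin{cor}
There is an ultrafilter $p$ on $\nat$ such that every member of $p$ contains $FS_{\le2}\big((x_n)\big)$ for some strictly increasing sequence $(x_n)_{n\in\nat}$, while some member of $p$ contains no set $FS_{\le3}\big((y_n)\big)$.
\end{cor}

\begin{proof}
Consider the sets $S\setminus C$, where $C\subseteq\nat$ contains no set $FS_{\le2}\big((x_n)\big)$ with $(x_n)$ strictly increasing. By Theorem~\ref{thm:int}(i) they have the finite intersection property. Any ultrafilter which contains all of them has the first property. It also contains $S$, which gives the second.
\end{proof}

\end{document}
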